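\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\frakI}{\mathfrak I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bergman projection commutators and operator ideals]{Bergman projection commutators in the two-weight setting: arbitrary symbols and operator ideals}
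\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the commutator of the Bergman projection as an operator from $L^p(\mu)$ to $L^q(\lambda)$, for all $1<p,q<\infty$, all B\'ekoll\'e--Bonami weights and all locally integrable symbols. On the upper half plane and on the unit ball, we show that it belongs to a quasi-Banach operator ideal if and only if a certain diagonal operator from $\ell^p$ to $\ell^q$ does. The diagonal entries are weighted local oscillations of the symbol. This characterizes boundedness, compactness and membership in every Schatten--Lorentz class. In particular, we remove the analyticity assumption from the two-weight theorem of Hu, Li and Wagner, and we answer their question on the necessity of ${\rm BMO}^2$.
\end{abstract}

\maketitle

\section{Introduction}

We work on the upper half plane $\R^2_+$ until the last section. Fix $\alpha>-1$, put $s:=2+\alpha$, and let $dA_\alpha:=\frac{\alpha+1}{\pi}(2y)^\alpha\,dx\,dy$. The \emph{Bergman projection} and its positive counterpart are
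$$
P_\alpha f(z):=\int_{\R^2_+}\Big(\frac{i}{z-\overline w}\Big)^{s}f(w)\,dA_\alpha(w),\qquad
P^+_\alpha f(z):=\int_{\R^2_+}\frac{f(w)}{|z-\overline w|^{s}}\,dA_\alpha(w).
$$
Let $T$ be either operator, and let $b$ be integrable on compact subsets of $\R^2_+$. Then $[b,T]f:=bTf-T(bf)$ is defined on the space $L^\infty_c$ of bounded functions with compact support in $\R^2_+$. Boundedness of $[b,T]$ will mean that it has a bounded extension from $L^\infty_c$.

This paper describes how these commutators act between two weighted spaces. The model is Bloom's theorem \cite{Bloom} for the Hilbert transform. For singular integrals and Muckenhoupt weights, its later developments include:
\begin{itemize}
\item \emph{boundedness} for $p=q$, by Holmes, Lacey and Wick \cite{HoLW}, Lerner, Ombrosi and Rivera-R\'ios \cite{LOR17,LOR19}, and Hyt\"onen \cite{Hy}, and \emph{compactness}, by Lacey and Li \cite{LL};
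\item the \emph{off-diagonal} cases, by Hyt\"onen, Oikari and Sinko \cite{HOS} for $p<q$, and by H\"anninen, Lorist and Sinko \cite{HLS} and H\"anninen and Oikari \cite{HO} for $q<p$;
\item \emph{Schatten class} criteria, by Lacey, Li and Wick \cite{LLW}.
\end{itemize}
In complex analysis, the commutator is usually studied through the Hankel operators $H_b$ and $H_{\overline b}$. Here the closest results concern:
\begin{itemize}
\item \emph{boundedness and compactness} for standard weights, by Axler \cite{Ax}, Zhu \cite{Zhu92}, Luecking \cite{Lu92}, and Pau, Zhao and Zhu \cite{PZZ}, and for radial B\'ekoll\'e--Bonami weights, by Pel\'aez, Per\"al\"a and R\"atty\"a \cite{PPR};
\item \emph{Schatten classes}, by Pau \cite{Pau} for standard weights and all exponents, and by Keshavarzi and Wu \cite{KW} for regular radial weights, and \emph{singular values} on a fixed weighted Bergman space, by Fan, Wang and Zeng \cite{FWZ};
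\item \emph{absolute summability}, which Fan, He, Wang and Zeng \cite{FHWZ} relate to that of diagonal operators.
\end{itemize}

Hu, Li and Wagner \cite{HLW} brought the two subjects together. For $p=q=2$, two B\'ekoll\'e--Bonami weights and a \emph{holomorphic} symbol, they characterized boundedness and compactness by weighted BMO and VMO conditions \cite[Theorems 1.4 and 1.6]{HLW}. For general symbols they proved that a ${\rm BMO}^2$ condition is sufficient when there is a single weight, of bounded hyperbolic oscillation. They asked whether the gap between their necessary and sufficient conditions can be closed for general weights \cite[Theorem 1.12 and Remark 1.13]{HLW}. To our knowledge, no characterization for general symbols and general B\'ekoll\'e--Bonami weights has been given, even for one weight and $p=q=2$.

We now fix the definitions. Let $\calD$ be the standard dyadic grid on $\R$. For an interval $I$, the \emph{Carleson box}, its upper half, and an enlargement of the upper half are
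$$
Q_I:=I\times(0,|I|],\qquad W_I:=I\times(|I|/2,|I|],\qquad U_I:=3I\times(|I|/2,2|I|].
$$
For a weight $\omega$, write $\omega(E):=\int_E\omega\,dA_\alpha$ and $L^t(E,\omega):=L^t(E,\omega\,dA_\alpha)$. We omit $E$ when $E=\R^2_+$.

\begin{defn}
Let $1<t<\infty$. A weight $\omega$, with dual weight $\omega':=\omega^{1-t'}$, belongs to the \emph{B\'ekoll\'e--Bonami class} $\calB_t$ if
$$
[\omega]_{\calB_t}:=\sup_{I\subset\R}\frac{\omega(Q_I)\,\omega'(Q_I)^{t-1}}{A_\alpha(Q_I)^t}<\infty .
$$
\end{defn}

Throughout, $1<p,q<\infty$, $\mu\in\calB_p$ and $\lambda\in\calB_q$. Thus $\mu'=\mu^{1-p'}$ and $\lambda'=\lambda^{1-q'}$.

\begin{defn}\label{def:d}
Let $\osc_{t,\omega}(b,E):=\inf_{c\in\C}\|b-c\|_{L^t(E,\omega)}$. The \emph{local two-weight oscillation} of $b$ is the sequence $d=(d_I)_{I\in\calD}$ given by
\begin{equation}\label{eq:d}
d_I:=\frac{\osc_{q,\lambda}(b,U_I)}{\mu(Q_I)^{1/p}}+\frac{\osc_{p',\mu'}(b,U_I)}{\lambda'(Q_I)^{1/q'}} .
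\end{equation}
We denote by $\Delta_b$ the diagonal operator $(a_I)_{I\in\calD}\mapsto(d_Ia_I)_{I\in\calD}$. It is regarded as unbounded if some $d_I$ is infinite.
\end{defn}

A \emph{quasi-Banach operator ideal} $\frakI$ assigns to each pair of Banach spaces a linear space of bounded operators that contains the finite rank operators. This space carries a complete quasi-norm that dominates the operator norm and satisfies $\|XSY\|_\frakI\le\|X\|\,\|S\|_\frakI\|Y\|$, with a quasi-triangle constant independent of the pair; see \cite{Pi}. We put $\|S\|_\frakI=\infty$ if $S\notin\frakI$. The bounded, compact, nuclear and absolutely $r$-summing operators are examples. So are the operators whose approximation numbers lie in a Lorentz space $\ell^{r,t}$; between Hilbert spaces these form the Schatten--Lorentz class $S^{r,t}$, and $S^r=S^{r,r}$.

Our main theorem is the following.

\begin{thm}\label{thm:main}
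Let $1<p,q<\infty$, $\mu\in\calB_p$, $\lambda\in\calB_q$ and $b\in L^1_{\rm loc}(\R^2_+)$. For every quasi-Banach operator ideal $\frakI$,
$$
\big\|[b,P_\alpha]:L^p(\mu)\to L^q(\lambda)\big\|_\frakI\simeq\big\|\Delta_b:\ell^p(\calD)\to\ell^q(\calD)\big\|_\frakI .
$$
The inequality $\lesssim$ also holds for $[b,P_\alpha^+]$.
\end{thm}

For the classical ideals this gives explicit criteria.

\begin{thm}\label{thm:classical}
Under the same assumptions, let $T\in\{P_\alpha,P_\alpha^+\}$ and regard $[b,T]$ as an operator from $L^p(\mu)$ to $L^q(\lambda)$.
\begin{enumerate}
\item If $p\le q$, then $\|[b,T]\|\simeq\|d\|_{\ell^\infty}$, and $[b,T]$ is compact if and only if $d\in c_0$.
\item If $q<p$ and $\frac1r=\frac1q-\frac1p$, then $\|[b,T]\|\simeq\|d\|_{\ell^r}$, and $[b,T]$ is compact whenever it is bounded.
\item If $p=q=2$, then $\|[b,P_\alpha]\|_{S^{r,t}}\simeq\|d\|_{\ell^{r,t}}$ for all $0<r<\infty$ and $0<t\le\infty$. Moreover, $\|[b,P^+_\alpha]\|_{S^r}\simeq\|d\|_{\ell^r}$ for $1\le r<\infty$.
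\end{enumerate}
\end{thm}

Part (3) has no lower cut-off on $r$ for $P_\alpha$; when $\mu=\lambda=1$ and $t=r$, it is a discrete form of Pau's criterion \cite{Pau}. For $P_\alpha^+$ we prove lower bounds only in the cases listed.

When $p\le q$, the criteria can be stated on Carleson boxes. For an arbitrary interval $I$, let $\Theta_I$ be the right side of \eqref{eq:d} with $U_I$ replaced by $Q_I$. We say that a function of $I$ \emph{vanishes at the boundary} if it is bounded and tends to $0$ both as $|I|\to0$ and as $|I|+\dist(0,I)\to\infty$.

\begin{thm}\label{thm:box}
In the setting of Theorem \ref{thm:classical}, let $p\le q$. Then $\|[b,T]\|\simeq\sup_I\Theta_I$, and $[b,T]$ is compact if and only if $\Theta_I$ vanishes at the boundary. If $p=q$ and $b$ is harmonic, then both statements remain true with $\Theta_I$ replaced by
$$
N_I:=\inf_{c\in\C}\frac1{\nu(Q_I)}\int_{Q_I}|b-c|\,dA_\alpha,\qquad \nu:=(\mu/\lambda)^{1/p}.
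$$
\end{thm}

\begin{rem}
For $p=q=2$ and holomorphic $b$, the last assertion gives \cite[Theorems 1.4 and 1.6]{HLW}. In the Euclidean theory with $p=q$, the analog of either term of $\Theta_I$ describes Bloom's BMO space \cite{HoLW}. Here both terms are needed. In the example of \cite[Section 4.2]{HLW}, the second term of $d_I$ is bounded while the first is infinite for some $I$.
\end{rem}

We turn to the question of \cite{HLW}. For $b\in L^2_{\rm loc}(\R^2_+)$, put
$$
\|b\|_{{\rm BMO}^2}:=\sup_{I\subset\R}\,\inf_{c\in\C}\Big(\frac1{|I|^2}\int_{Q_I}|b-c|^2\,dx\,dy\Big)^{1/2}.
$$
Following \cite{APR,HLW}, we write $\sigma\in\mathcal{APR}$ if $\operatorname{ess\,sup}_{W_I}\sigma\le C\operatorname{ess\,inf}_{W_I}\sigma$ for all intervals $I$.

\begin{thm}\label{thm:one}
Let $\sigma\in\calB_2$ and $T\in\{P_\alpha,P^+_\alpha\}$.
\begin{enumerate}
\item For every $b\in L^1_{\rm loc}(\R^2_+)$, we have $\|b\|_{{\rm BMO}^2}\lesssim\|[b,T]\|_{L^2(\sigma)\to L^2(\sigma)}$.
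\item The commutator $[b,T]$ is bounded on $L^2(\sigma)$ for every $b\in{\rm BMO}^2$ if and only if $\sigma\in\mathcal{APR}$. In that case the two sides in {\rm(1)} are comparable.
\end{enumerate}
\end{thm}

In \cite{HLW}, part (1) was obtained when $\sigma$ is a power of the Jacobian of a conformal map, and the need for some condition in (2) was shown by one example.

The new point of our argument is that the commutator and $\Delta_b$ can each be written in terms of the other. No reverse H\"older or John--Nirenberg inequality is needed. For the upper bound, we telescope $b(z)-b(w)$ along the dyadic tree, as in \cite{HLW}, but keep an exact identity in place of a pointwise majorant. We then expand the kernel in Fourier series, a device of Rochberg and Semmes \cite{RS}. For the lower bound, we use Luecking's distance to holomorphic functions \cite{Lu92} and his passage to separated subfamilies \cite{Lu87}, which also appears in \cite{Pau}. The off-diagonal error turns out to carry the diagonal as a left factor. It can therefore be removed by inverting a matrix, without any estimate in the ideal.

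The paper is organized as follows. Sections \ref{s:2} and \ref{s:3} contain the proofs of Theorems \ref{thm:main} and \ref{thm:classical}. Section \ref{s:4} proves Theorems \ref{thm:box} and \ref{thm:one}. Section \ref{s:5} carries Theorems \ref{thm:main} and \ref{thm:classical} over to the unit ball of $\C^n$.

The constants in $\lesssim$ and $\simeq$ may depend on $\alpha$, $p$, $q$, $[\mu]_{\calB_p}$, $[\lambda]_{\calB_q}$ and the ideal, and on the $\mathcal{APR}$ constant when that condition is assumed. They never depend on $b$.

\section{Proof of Theorem \ref{thm:main}}\label{s:2}

Let $T\in\{P_\alpha,P^+_\alpha\}$ have kernel $K$, so that $K(z,w)=\overline{K(w,z)}$. Adjoints refer to the pairing $\langle f,g\rangle=\int f\overline g\,dA_\alpha$, under which the dual of $L^p(\mu)$ is $L^{p'}(\mu')$. For $f,g\in L^\infty_c$, Fubini's theorem gives $\langle[b,T]f,g\rangle=-\langle f,[\overline b,T]g\rangle$. We call $(\overline b,q',p',\lambda',\mu')$ the \emph{dual data} of $(b,p,q,\mu,\lambda)$. Passing to the dual data interchanges the two terms in \eqref{eq:d}, so it does not change $d$.

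\subsection{Some dyadic estimates}
For $I\in\calD$, let $\widehat I$ be its parent and $\ch^j(I)$ the set of its descendants $j$ generations below. We call $I$ and $J$ \emph{neighbors}, and write $I\sim J$, if $|I|=|J|$ and their closures meet. Let $z_I$ be the center of $W_I$, and let $V_I:=5I\times(|I|/4,3|I|)$. The following properties are immediate.
\begin{enumerate}
\item[(G1)] The sets $W_I$ form a locally finite partition of the domain, and $Q_I=\bigcup_{R\subseteq I}W_R$. Each $I$ has boundedly many children and neighbors. If $I\sim J$, then $\widehat I\sim\widehat J$. Any two elements of $\calD$ have neighboring ancestors.
\item[(G2)] If $J\sim I$ or $J=\widehat I$, then $W_J\subset U_I\subset V_I$. The sets $V_I$ are relatively compact and have bounded overlap. We have $A_\alpha(W_I)\simeq|I|^s$, and $V_I\cup\bigcup_{J\sim I}Q_J$ lies in a Carleson box of measure $\simeq|I|^s$.
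\end{enumerate}
Given $I,J\in\calD$, let $L\supseteq I$ and $L'\supseteq J$ be the smallest ancestors with $L\sim L'$. If $I\in\ch^j(L)$ and $J\in\ch^{j'}(L')$, we say that $(I,J)$ has \emph{type} $(j,j')$, and we put
$$
\ell(I,J):=|L|,\qquad\rho(I,J):=j+j'.
$$
For $z\in W_I$ and $w\in W_J$ we also write $\ell(z,w):=\ell(I,J)$.

\begin{lem}\label{lem:weights}
Let $\omega\in\calB_t$. Then $\omega'\in\calB_{t'}$, and there is $\theta<1$ such that, for $I\in\calD$ and $J\sim I$,
\begin{gather}
\omega(W_I)\simeq\omega(V_I)\simeq\omega(Q_J)\simeq\omega(Q_I),\qquad\omega(Q_I)^{1/t}\omega'(Q_I)^{1/t'}\simeq|I|^s,\label{eq:doub}\\
\sum_{R\in\ch^j(I)}\omega(Q_R)\le\theta^j\omega(Q_I),\label{eq:decay}\\
|I|^{-s}\int_{V_I}|f|\,dA_\alpha\lesssim\omega(Q_I)^{-1/t}\|f\|_{L^t(V_I,\omega)},\label{eq:holder}\\
\Big\|\sum_{R\in\calD}|a_R|\,\omega(Q_R)^{-1/t}\one_{Q_R}\Big\|_{L^t(\omega)}\lesssim\|a\|_{\ell^t}.\label{eq:sparse}
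\end{gather}
\end{lem}

\begin{proof}
That $\omega'\in\calB_{t'}$ is a restatement of the definition. If $Q$ is a Carleson box and $E\subset Q$, H\"older's inequality gives $A_\alpha(E)^t\le\omega(E)\omega'(Q)^{t-1}$. Hence
\begin{equation}\label{eq:subset}
\big(A_\alpha(E)/A_\alpha(Q)\big)^t\,\omega(Q)\le[\omega]_{\calB_t}\,\omega(E).
\end{equation}
Also $\omega(Q)^{1/t}\omega'(Q)^{1/t'}\simeq A_\alpha(Q)$. Taking the box in (G2), we obtain \eqref{eq:doub}, and \eqref{eq:holder} follows by H\"older's inequality. Since $\omega(W_I)\ge(1-\theta)\omega(Q_I)$ for some $\theta<1$, we have \eqref{eq:decay} for $j=1$, and hence for all $j$.

Finally, $Q_R$ is the union over $j\ge0$ of the sets $W_R^j:=\bigcup_{J\in\ch^j(R)}W_J$. For fixed $j$ these sets are disjoint, and $\omega(W^j_R)\le\theta^j\omega(Q_R)$. So the left side of \eqref{eq:sparse} is at most $\sum_j\theta^{j/t}\|a\|_{\ell^t}$.
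\end{proof}

We fix one $\theta$ that works for $\mu,\mu',\lambda,\lambda'$. By \eqref{eq:doub},
\begin{equation}\label{eq:kappa}
\kappa_I:=\frac{\lambda(Q_I)^{1/q}}{\mu(Q_I)^{1/p}}\simeq\frac{\mu'(Q_I)^{1/p'}}{\lambda'(Q_I)^{1/q'}} .
\end{equation}
Let $m_I$ be the $A_\alpha$-average of $b$ over $W_I$. Applying \eqref{eq:holder} to $(b-c)\one_{U_I}$ gives $|m_I-c|\,\lambda(Q_I)^{1/q}\lesssim\|b-c\|_{L^q(U_I,\lambda)}$ for every $c\in\C$. Therefore
\begin{equation}\label{eq:mean}
\|b-m_I\|_{L^q(U_I,\lambda)}\simeq\osc_{q,\lambda}(b,U_I)\le d_I\,\mu(Q_I)^{1/p}.
\end{equation}
A second application of \eqref{eq:holder} gives
\begin{equation}\label{eq:jump}
|m_J-m_I|\lesssim d_I\,\mu(Q_I)^{1/p}\lambda(Q_I)^{-1/q}\qquad\text{if }J\sim I\text{ or }J=\widehat I.
\end{equation}

The next lemma collects everything we use about the kernel and about holomorphic functions.

\begin{lem}\label{lem:kernel}
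\begin{enumerate}
\item[(a)] If $z\in V_I$ and $w\in W_J$, then $|K(z,w)|\lesssim\ell(I,J)^{-s}$. If $z,w\in V_I$, then $|K(z,w)|\simeq|I|^{-s}$.
\item[(b)] For $R\in\calD$ and $k\in\Z^2$, there are functions $e_{R,k}$ and $K_{R,k}$ such that
$$
K(z,w)=\sum_ke_{R,k}(z)K_{R,k}(w)\qquad\text{whenever }z\in Q_R\text{ and }\ell(z,w)\ge|R|.
$$
Here $|e_{R,k}|=1$, and $|K_{R,k}|\le C_N(1+|k|)^{-N}\ell(R,J)^{-s}$ on $W_J$ for every $N$.
\item[(c)] For $T=P_\alpha$, there are functions $f_J$ with $|f_J|\lesssim\one_{V_J}$ and $P_\alpha f_J=F_J$, where $F_J:=|J|^sK(\cdot,z_J)$ is holomorphic and has no zeros.
\item[(d)] If $h_1,h_2$ are holomorphic, then
$$
\sup_{U_I}|h_1-h_1(z_I)|+\sup_{U_I}|h_2-h_2(z_I)|\lesssim|I|^{-s}\int_{V_I}|h_1-\overline{h_2}|\,dA_\alpha .
$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) We first check that
\begin{equation}\label{eq:sep}
|z-\overline w|\ge\ell(z,w)/2 .
\end{equation}
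Let $z\in W_I$ and $w\in W_J$, with $L,L'$ as above. If $I=L$ or $J=L'$, then one of the two points has height greater than $|L|/2$. Otherwise, the children of $L$ and $L'$ that contain $I$ and $J$ are not neighbors, so $|\operatorname{Re}(z-w)|\ge|L|/2$. This proves \eqref{eq:sep}. Since $|z-\overline w|\simeq|z_I-\overline w|$ for $z\in V_I$ and every $w\in\R^2_+$, (a) follows.

(b) We have $K(z,w)=\Phi(z-\overline w)$, where $\Phi$ is homogeneous of degree $-s$. Using a cutoff in the angular variable, we extend $\Phi$ from the closed upper half plane to a smooth homogeneous function on $\C\setminus\{0\}$. Let $\chi$ be smooth, with $\chi(\zeta)=0$ for $|\zeta|\le1/4$ and $\chi(\zeta)=1$ for $|\zeta|\ge1/2$. Then $\Phi_R(\zeta):=\chi(\zeta/|R|)\Phi(\zeta)$ satisfies
\begin{equation}\label{eq:deriv}
|\nabla^j\Phi_R(\zeta)|\le C_j(|R|+|\zeta|)^{-s-j},\qquad\zeta\in\C,\ j\ge0 .
\end{equation}
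By \eqref{eq:sep}, $K(z,w)=\Phi_R(z-\overline w)$ when $\ell(z,w)\ge|R|$.

Take $\eta\in C_c^\infty((-2,2)^2)$ equal to $1$ on $[-1,1]^2$. For $w\in W_J$, each derivative of
$$
u\longmapsto\eta(u)\,\Phi_R(z_R+|R|u-\overline w)
$$
is bounded by a constant times $|z_R-\overline w|^{-s}\lesssim\ell(R,J)^{-s}$. Let $K_{R,k}(w)$ be the Fourier coefficients of this function on $[-2,2]^2$. They have the stated decay. Evaluating the Fourier series at $u=(z-z_R)/|R|\in[-1,1]^2$ gives the expansion.

(c) Let $D_J$ be the disc with center $z_J$ and radius $|J|/4$. Define $f_J$ by $f_J\,dA_\alpha=|J|^s\,\one_{D_J}\,dx\,dy/\operatorname{area}(D_J)$, and apply the mean value property to the antiholomorphic function $K(z,\cdot)$.

(d) The function $v=h_1-\overline{h_2}$ is harmonic, with $\partial v=h_1'$ and $\overline\partial v=-\overline{h_2'}$. The interior gradient estimate bounds $|I|(|h_1'|+|h_2'|)$ on the convex set $U_I$ by a constant times the average of $|v|$ over $V_I$.
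\end{proof}

One matrix estimate will serve both directions of the proof. Put
$$
\Gamma_{IJ}:=\mu(Q_I)^{1/p}\,\mu'(Q_J)^{1/p'}\,\ell(I,J)^{-s}.
$$

\begin{lem}\label{lem:matrix}
The matrix $\Gamma$ is bounded on $\ell^p(\calD)$. The matrix $(\Gamma_{IJ}\one_{\rho(I,J)>M})$ has norm $\lesssim\sum_{j+j'>M}\theta^{j/p+j'/p'}$, which tends to $0$ as $M\to\infty$.
\end{lem}

\begin{proof}
Let $\Gamma^{j,j'}$ be the part of $\Gamma$ supported on pairs of type $(j,j')$. By \eqref{eq:doub}, $|L|^s\simeq\mu(Q_L)^{1/p}\mu'(Q_{L'})^{1/p'}$ for $L\sim L'$. So for $I\in\ch^j(L)$, H\"older's inequality and \eqref{eq:decay} give
\begin{align*}
|(\Gamma^{j,j'}a)_I|&\lesssim\Big(\frac{\mu(Q_I)}{\mu(Q_L)}\Big)^{1/p}\sum_{L'\sim L}\ \sum_{J\in\ch^{j'}(L')}\Big(\frac{\mu'(Q_J)}{\mu'(Q_{L'})}\Big)^{1/p'}|a_J|\\
&\le\theta^{j'/p'}\Big(\frac{\mu(Q_I)}{\mu(Q_L)}\Big)^{1/p}\sum_{L'\sim L}\Big(\sum_{J\in\ch^{j'}(L')}|a_J|^p\Big)^{1/p}.
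\end{align*}
Raise this to the power $p$, sum over $I\in\ch^j(L)$ using \eqref{eq:decay}, and then sum over $L$. We obtain $\|\Gamma^{j,j'}\|\lesssim\theta^{j/p+j'/p'}$, and the lemma follows.
\end{proof}

\subsection{Sufficiency}

\begin{prop}\label{prop:upper}
Suppose that $\Delta_b:\ell^p\to\ell^q$ is bounded. Then $[b,T]$ is a sum of a bounded number of series $\sum_{k\in\Z^2}X_k\Delta_bY_k$, where $Y_k:L^p(\mu)\to\ell^p$, $X_k:\ell^q\to L^q(\lambda)$, and
$$
\|X_k\|\,\|Y_k\|\le C_N(1+|k|)^{-N}\qquad\text{for every }N.
$$
\end{prop}

\begin{proof}
\emph{Step I: model operators.} We call
$$
Sf(z)=\sum_{R\in\calD}\phi_R(z)\int_{G_R}K(z,w)f(w)\,dA_\alpha(w)
$$
a \emph{model operator} if the following two conditions hold.
\begin{enumerate}
\item[(i)] If $\phi_R(z)\ne0$, then $z\in Q_R$ and $\ell(z,w)\ge|R|$ for all $w\in G_R$.
\item[(ii)] $\phi_R=d_R\,\mu(Q_R)^{1/p}\psi_R$, where $\big\|\sum_R|a_R\psi_R|\big\|_{L^q(\lambda)}\lesssim\|a\|_{\ell^q}$ for all $a$.
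\end{enumerate}
For such an operator, set
$$
X_ka:=\sum_Ra_R\,e_{R,k}\,\psi_R,\qquad(Y_kf)_R:=\mu(Q_R)^{1/p}\int_{G_R}K_{R,k}f\,dA_\alpha .
$$
By (ii), $\|X_k\|\lesssim1$. By Lemma \ref{lem:kernel}(b) and H\"older's inequality on each $W_J$,
$$
\mu(Q_R)^{1/p}\int|K_{R,k}f|\,dA_\alpha\le C_N(1+|k|)^{-N}\sum_J\Gamma_{RJ}\|f\|_{L^p(W_J,\mu)} .
$$
Lemma \ref{lem:matrix} now gives $\|Y_k\|\lesssim C_N(1+|k|)^{-N}$. The same estimates show that all sums and integrals converge absolutely almost everywhere. Hence, by (i) and Lemma \ref{lem:kernel}(b), $S=\sum_kX_k\Delta_bY_k$.

\emph{Step II: splitting the commutator.} Let $z\in W_I$ and $w\in W_J$, with smallest neighboring ancestors $L$ and $L'$. Then
\begin{equation}\label{eq:tele}
\begin{split}
b(z)-b(w)={}&(b(z)-m_I)+\sum_{I\subseteq R\subsetneq L}(m_R-m_{\widehat R})+(m_L-m_{L'})\\
&-(b(w)-m_J)-\sum_{J\subseteq R\subsetneq L'}(m_R-m_{\widehat R}).
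\end{split}
\end{equation}
Multiplying by $K(z,w)$ splits the kernel of $[b,T]$ into five parts. Only finitely many intervals occur when $z$ and $w$ range over compact sets, so the splitting is valid on $L_c^\infty\times L_c^\infty$.

The first part is the model operator with $\phi_R=(b-m_R)\one_{W_R}$ and $G_R$ the whole domain. Condition (ii) follows from \eqref{eq:mean} and the disjointness of the sets $W_R$.

In the second part, $I\subseteq R\subsetneq L$ holds exactly when $z\in Q_R$ and $w$ lies outside $\bigcup_{R'\sim R}Q_{R'}$; in that case $\ell(z,w)>|R|$. So this part is the model operator with $\phi_R=(m_R-m_{\widehat R})\one_{Q_R}$ and $G_R$ the complement of that union. Condition (ii) follows from \eqref{eq:jump} and \eqref{eq:sparse}.

For the third part, fix $L\sim L'$. The set of $(z,w)$ that give rise to this pair is the disjoint union of
$$
W_L\times Q_{L'},\qquad(Q_L\setminus W_L)\times W_{L'},\qquad Q_R\times Q_{R'}\quad(R\in\ch^1(L),\ R'\in\ch^1(L'),\ R\not\sim R').
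$$
Thus each $L$ contributes boundedly many products $E\times G$, with $E\subset Q_L$ and $\ell(z,w)=|L|$ on $E\times G$. Enumerating them, we write the third part as a bounded number of model operators with $\phi_L=(m_L-m_{L'})\one_E$ and $G_L=G$. Again (ii) follows from \eqref{eq:jump} and \eqref{eq:sparse}.

Up to sign, the last two parts are the adjoints of the first two parts for the dual data. By Step I, each is the adjoint of a series $\sum_kX_k\Delta_bY_k$ in which $\Delta_b$ acts from $\ell^{q'}$ to $\ell^{p'}$. This adjoint is $\sum_kY_k^*\Delta_bX_k^*$ with $\Delta_b:\ell^p\to\ell^q$, which has the required form.
\end{proof}

By the Aoki--Rolewicz theorem, there is $0<\epsilon\le1$ such that $\|\sum_kS_k\|_\frakI^\epsilon\lesssim\sum_k\|S_k\|_\frakI^\epsilon$ for all finite sums. Choose $N$ with $\sum_k(1+|k|)^{-N\epsilon}<\infty$. If $\Delta_b\in\frakI$, then each series in Proposition \ref{prop:upper} converges in $\frakI$, and $\|[b,T]\|_\frakI\lesssim\|\Delta_b\|_\frakI$.

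\subsection{Necessity}
Now let $T=P_\alpha$, and suppose that $\mathcal C:=[b,P_\alpha]$ is bounded from $L^p(\mu)$ to $L^q(\lambda)$. Let $H$ be the space of holomorphic functions on the whole domain, and put
$$
\delta_I:=\frac{\inf_{h\in H}\|b-h\|_{L^q(V_I,\lambda)}}{\mu(Q_I)^{1/p}},\qquad
\delta_I^*:=\frac{\inf_{h\in H}\|\overline b-h\|_{L^{p'}(V_I,\mu')}}{\lambda'(Q_I)^{1/q'}} .
$$
We have $\mathcal Cf_I=bF_I-P_\alpha(bf_I)$, where $P_\alpha(bf_I)\in H$ and $|F_I|\simeq1$ on $V_I$. Hence $b\in L^q(V_I,\lambda)$ and $\delta_I<\infty$. The dual data give $\delta^*_I<\infty$.

The next lemma is a weighted, local version of a known comparison; see \cite{Li} and \cite[Section 4]{HLW}.

\begin{lem}\label{lem:local}
We have $d_I\lesssim\delta_I+\delta_I^*$.
\end{lem}

\begin{proof}
Let $\tau>\delta_I+\delta_I^*$, and choose $h_1,h_2\in H$ with
$$
\|b-h_1\|_{L^q(V_I,\lambda)}\le\tau\mu(Q_I)^{1/p},\qquad\|b-\overline{h_2}\|_{L^{p'}(V_I,\mu')}\le\tau\lambda'(Q_I)^{1/q'}.
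$$
By \eqref{eq:holder} and \eqref{eq:kappa}, $|I|^{-s}\int_{V_I}|h_1-\overline{h_2}|\,dA_\alpha\lesssim\tau/\kappa_I$. By Lemma \ref{lem:kernel}(d), both $h_1$ and $h_2$ differ from constants by $\lesssim\tau/\kappa_I$ on $U_I$. Therefore
\begin{align*}
\osc_{q,\lambda}(b,U_I)&\lesssim\tau\mu(Q_I)^{1/p}+\tau\kappa_I^{-1}\lambda(Q_I)^{1/q}\simeq\tau\mu(Q_I)^{1/p},\\
\osc_{p',\mu'}(b,U_I)&\lesssim\tau\lambda'(Q_I)^{1/q'}+\tau\kappa_I^{-1}\mu'(Q_I)^{1/p'}\simeq\tau\lambda'(Q_I)^{1/q'}.
\end{align*}
Letting $\tau\downarrow\delta_I+\delta_I^*$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:lower}
The operator $\Delta_b$ is a sum of a bounded number of operators $X\mathcal CY$, where $Y:\ell^p\to L^p(\mu)$ and $X:L^q(\lambda)\to\ell^q$ have norms $\lesssim1$.
\end{prop}

\begin{proof}
\emph{Step I: test functions.} Suppose that $\delta_I>0$. By the Hahn--Banach theorem, there is $g_I$ vanishing off $V_I$ such that
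$$
\|g_I\|_{L^{q'}(\lambda')}=1,\qquad\langle h,g_I\rangle=0\ \ (h\in H),\qquad\langle b,g_I\rangle=\delta_I\,\mu(Q_I)^{1/p}.
$$
Choose $h_I\in H$ with $\|b-h_I\|_{L^q(V_I,\lambda)}\le2\delta_I\mu(Q_I)^{1/p}$, and put $\widetilde g_I:=g_I/\overline{F_I}$. Since $F_I$ has no zeros, $\widetilde g_I$ also annihilates $H$. Thus, for every $J\in\calD$,
$$
\langle\mathcal Cf_J,\widetilde g_I\rangle=\langle bF_J,\widetilde g_I\rangle=\big\langle(b-h_I)F_J/F_I,\,g_I\big\rangle .
$$
Define $Z_{IJ}$ by
\begin{equation}\label{eq:Z}
\mu(Q_J)^{-1/p}\langle\mathcal Cf_J,\widetilde g_I\rangle=\delta_IZ_{IJ}.
\end{equation}
Then $Z_{II}=1$. By Lemma \ref{lem:kernel}(a) and \eqref{eq:doub},
\begin{equation}\label{eq:ZG}
|Z_{IJ}|\le2\,\frac{\mu(Q_I)^{1/p}}{\mu(Q_J)^{1/p}}\sup_{V_I}\Big|\frac{F_J}{F_I}\Big|\lesssim\frac{\mu(Q_I)^{1/p}}{\mu(Q_J)^{1/p}}\,\frac{|J|^s}{\ell(I,J)^s}\simeq\Gamma_{IJ}.
\end{equation}
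The implicit constants here do not depend on $b$.

\emph{Step II: separation and inversion.} Fix a large integer $M$. The function $\rho$ is symmetric, and for each $I$ the number of $J$ with $\rho(I,J)\le M$ is bounded in terms of $M$. A greedy coloring therefore divides $\{I:\delta_I>0\}$ into boundedly many families $\Lambda$, such that $\rho(I,J)>M$ for distinct $I,J\in\Lambda$. By \eqref{eq:ZG} and Lemma \ref{lem:matrix}, we can choose $M$, independently of $b$, so that each matrix $Z_\Lambda:=(Z_{IJ})_{I,J\in\Lambda}$ satisfies
$$
\|Z_\Lambda-\mathrm{Id}\|_{\ell^p(\Lambda)\to\ell^p(\Lambda)}\le1/2 .
$$
In particular, $\|Z_\Lambda^{-1}\|\le2$. Set
$$
Y_\Lambda a:=\sum_{J\in\Lambda}a_J\,\mu(Q_J)^{-1/p}f_J,\qquad X_\Lambda v:=\big(\langle v,\widetilde g_I\rangle\big)_{I\in\Lambda}.
$$
The sets $V_I$ have bounded overlap, so $Y_\Lambda:\ell^p(\Lambda)\to L^p(\mu)$ and $X_\Lambda:L^q(\lambda)\to\ell^q(\Lambda)$ have norms $\lesssim1$. By \eqref{eq:Z},
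$$
(X_\Lambda\mathcal CY_\Lambda a)_I=\delta_I\,(Z_\Lambda a)_I,\qquad I\in\Lambda,
$$
for finitely supported $a$. For fixed $I$, both sides are continuous in $a\in\ell^p(\Lambda)$, so the identity holds for all such $a$. Consequently
$$
\diag(\delta_I)_{I\in\Lambda}=X_\Lambda\,\mathcal C\,Y_\Lambda Z_\Lambda^{-1}.
$$
Composing with coordinate projections and inclusions, and summing over $\Lambda$, we see that $\diag(\delta_I)_{I\in\calD}$ has the required form.

\emph{Step III: duality.} Apply Steps I and II to the dual data. They express $\diag(\delta^*_I):\ell^{q'}\to\ell^{p'}$ as a sum of boundedly many operators $X\mathcal C^*Y$. Taking adjoints, we find that $\diag(\delta_I^*):\ell^p\to\ell^q$ is the sum of the operators $Y^*\mathcal CX^*$. Finally, by Lemma \ref{lem:local}, $\Delta_b$ is the composition of $\diag(\delta_I+\delta_I^*)$ with a diagonal operator on $\ell^q$ of norm $\lesssim1$.
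\end{proof}

If $[b,P_\alpha]\in\frakI$, then it is bounded, and Proposition \ref{prop:lower} gives $\|\Delta_b\|_\frakI\lesssim\|[b,P_\alpha]\|_\frakI$. This proves Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:classical}}\label{s:3}

\subsection{Diagonal operators}
If $p\le q$, then $\|\Delta_b\|_{\ell^p\to\ell^q}=\|d\|_{\ell^\infty}$, and $\Delta_b$ is compact exactly when $d\in c_0$. If $q<p$, then $\|\Delta_b\|_{\ell^p\to\ell^q}=\|d\|_{\ell^r}$ by H\"older's inequality and its converse. When this is finite, $\Delta_b$ is the norm limit of its finite sections. If $p=q=2$ and $d\in c_0$, the singular values of $\Delta_b$ are the nonincreasing rearrangement of $d$. Theorem \ref{thm:main} therefore gives all the assertions about $P_\alpha$, and the sufficiency of the conditions for $P^+_\alpha$.

\subsection{Necessity for $P^+_\alpha$}
Suppose that $\mathcal C:=[b,P_\alpha^+]$ is bounded. We use the median method \cite{LOR19,Hy} in pointwise form. Let $v$ be $\operatorname{Re}b$ or $\operatorname{Im}b$, and let $c$ be a median of $v$ on $W_I$. The sets
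$$
E_\pm:=\{w\in W_I:\pm(v(w)-c)\le0\}
$$
have measure at least $A_\alpha(W_I)/2$. The kernel is positive, so Lemma \ref{lem:kernel}(a) gives, for $z\in U_I$ with $\pm(v(z)-c)\ge0$,
$$
|\mathcal C\one_{E_\pm}(z)|\ge\pm\int_{E_\pm}(v(z)-v(w))K(z,w)\,dA_\alpha(w)\gtrsim|v(z)-c| .
$$
Hence one of the four sets so obtained, say $E_I$, satisfies $\osc_{q,\lambda}(b,U_I)\lesssim\|\mathcal C\one_{E_I}\|_{L^q(U_I,\lambda)}$. Choose $g_I$ vanishing off $U_I$, with $\|g_I\|_{L^{q'}(\lambda')}\le1$, such that $\langle\mathcal C\one_{E_I},g_I\rangle$ equals this last norm. The operators
$$
Ya:=\sum_Ia_I\,\mu(Q_I)^{-1/p}\one_{E_I},\qquad Xf:=(\langle f,g_I\rangle)_{I\in\calD}
$$
have norms $\lesssim1$ from $\ell^p$ to $L^p(\mu)$ and from $L^q(\lambda)$ to $\ell^q$. The first term of $d_I$ is at most a constant times the diagonal entry $S_{II}$ of $S:=X\mathcal CY$.

The diagonal of a finite section of $S$ is the average of its conjugates by diagonal sign matrices. Thus $\|\diag(S_{II})\|_{\ell^p\to\ell^q}\le\|S\|$. When $p=q=2$ and $r\ge1$, the same argument gives $\|(S_{II})\|_{\ell^r}\le\|S\|_{S^r}$. If $\mathcal C$ is compact, then $S_{II}\to0$, because the unit vectors of $\ell^p$ tend weakly to zero. This proves each necessary condition for the first term of $d_I$. The second term is handled by the dual data, since $\frac1{p'}-\frac1{q'}=\frac1q-\frac1p$. \qed

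\section{Carleson box conditions and the one-weight case}\label{s:4}

By \eqref{eq:subset}, each of our weights gives comparable mass to intersecting Carleson boxes of comparable size, dyadic or not. We use this without comment.

\subsection{Proof of Theorem \ref{thm:box}}
Since $U_I\subset Q_{3I}$, we have
\begin{equation}\label{eq:dTheta}
d_I\lesssim\Theta_{3I},\qquad I\in\calD.
\end{equation}
For the converse, let $L\in\calD$. On $Q_L$,
$$
b-m_L=\sum_{R\subseteq L}(b-m_R)\one_{W_R}+\sum_{R\subsetneq L}(m_R-m_{\widehat R})\one_{Q_R}.
$$
We apply \eqref{eq:mean}, \eqref{eq:jump} and \eqref{eq:sparse}, followed by $p\le q$ and \eqref{eq:decay}:
$$
\|b-m_L\|_{L^q(Q_L,\lambda)}\lesssim\Big(\sum_{R\subseteq L}d_R^{\,p}\,\mu(Q_R)\Big)^{1/p}\le\mu(Q_L)^{1/p}\sum_{j\ge0}\theta^{j/p}\max_{R\in\ch^j(L)}d_R .
$$
The same holds for the dual data, because $q'\le p'$. An arbitrary interval $I$ is covered by dyadic neighbors $L\sim L'$ with $|I|\le|L|<2|I|$. Using \eqref{eq:jump} for $m_L-m_{L'}$, and putting $\vartheta:=\max(\theta^{1/p},\theta^{1/q'})<1$, we obtain
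\begin{equation}\label{eq:Thetad}
\Theta_I\lesssim\sum_{j\ge0}\vartheta^j\max\big\{d_R:R\in\ch^j(L)\cup\ch^j(L')\big\}.
\end{equation}
Thus $\sup_I\Theta_I\simeq\|d\|_{\ell^\infty}$. If $d\in c_0$, then for each fixed $j$ the maximum in \eqref{eq:Thetad} vanishes at the boundary, and so does $\Theta_I$ by dominated convergence. The reverse implication follows from \eqref{eq:dTheta}. Theorem \ref{thm:classical}(1) now gives the first assertion.

Let $p=q$. Then $\nu=\mu^{1/p}(\lambda')^{1/p'}$ and $\nu^{-1}=\lambda^{1/p}(\mu')^{1/p'}$. H\"older's inequality gives
$$
\nu(Q_I)\le\mu(Q_I)^{1/p}\lambda'(Q_I)^{1/p'},\qquad A_\alpha(Q_I)^2\le\nu(Q_I)\,\nu^{-1}(Q_I)\le\nu(Q_I)\,\lambda(Q_I)^{1/p}\mu'(Q_I)^{1/p'}.
$$
Together with the $\calB_p$ conditions, these yield
$$
\nu(Q_I)\simeq\mu(Q_I)^{1/p}\lambda'(Q_I)^{1/p'}\simeq|I|^s/\kappa_I .
$$
Hence $N_I\lesssim\Theta_I$, again by H\"older's inequality. If $b$ is harmonic, the mean value property gives
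$$
d_I\lesssim\kappa_I\inf_c\sup_{U_I}|b-c|\lesssim\kappa_I|I|^{-s}\inf_c\int_{Q_{5I}}|b-c|\,dA_\alpha\simeq N_{5I}.
$$
These two inequalities prove the second assertion. \qed

\subsection{Proof of Theorem \ref{thm:one}}
Here $p=q=2$ and $\mu=\lambda=\sigma$. For $I\in\calD$, let $o_I:=|I|^{-s/2}\osc_{2,1}(b,U_I)$. Up to constants, $o_I$ does not depend on $\alpha$. So \eqref{eq:dTheta} and \eqref{eq:Thetad}, with $\alpha=0$ and both weights equal to $1$, give
$$
\|b\|_{{\rm BMO}^2}\simeq\sup_{I\in\calD}o_I .
$$
By the Cauchy--Schwarz inequality, \eqref{eq:mean} and its dual,
$$
\int_{U_I}|b-m_I|^2\,dA_\alpha\le\|b-m_I\|_{L^2(U_I,\sigma)}\|b-m_I\|_{L^2(U_I,\sigma^{-1})}\lesssim d_I^2\big(\sigma(Q_I)\,\sigma^{-1}(Q_I)\big)^{1/2}\simeq d_I^2|I|^s .
$$
Thus $o_I\lesssim d_I$, and (1) follows from Theorem \ref{thm:classical}.

If $\sigma\in\mathcal{APR}$, then $\omega\simeq\omega(Q_I)|I|^{-s}$ almost everywhere on $U_I$, for both $\omega=\sigma$ and $\omega=\sigma^{-1}$. Hence $d_I\simeq o_I$, and $\|[b,T]\|\simeq\|b\|_{{\rm BMO}^2}$.

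Suppose now that $\sigma\notin\mathcal{APR}$. We claim that, for $\omega=\sigma$ or for $\omega=\sigma^{-1}$,
$$
\sup_{I\in\calD}\ \frac{|I|^s}{\omega(Q_I)}\operatorname*{ess\,sup}_{W_I}\omega=\infty .
$$
Otherwise \eqref{eq:doub} would give $\sigma\simeq\sigma(Q_I)|I|^{-s}$ almost everywhere on $W_I$ for all $I\in\calD$. The upper half of any Carleson box is covered by dyadic upper halves of comparable size, so this would imply $\sigma\in\mathcal{APR}$.

For this $\omega$, choose $I_j\in\calD$ and sets $E_j\subset W_{I_j}$ of positive measure on which $\omega\ge8^j\omega(Q_{I_j})|I_j|^{-s}$. Put
$$
b:=\sum_{j\ge1}2^{-j}\Big(\frac{|I_j|^s}{A_\alpha(E_j)}\Big)^{1/2}\one_{E_j}.
$$
If $U_I$ meets $E_j$, then $|I|\simeq|I_j|$. The triangle inequality therefore gives $\|b\|_{L^2(U_I,1)}\lesssim|I|^{s/2}$ for all $I\in\calD$. So $b\in{\rm BMO}^2$ and $|m_I|\lesssim1$. On the other hand, $\|b\|_{L^2(U_{I_j},\omega)}\ge2^{j/2}\omega(Q_{I_j})^{1/2}$. By \eqref{eq:mean} or its dual, $d_{I_j}\gtrsim2^{j/2}-C$. Hence $[b,T]$ is unbounded on $L^2(\sigma)$. \qed

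\section{Unit ball analog}\label{s:5}

Let $\B$ be the unit ball of $\C^n$, and now put $s:=n+1+\alpha$. The role of $A_\alpha$ is played by the probability measure $dV_\alpha=c_\alpha(1-|z|^2)^\alpha\,dV$. The operators $P_\alpha$ and $P_\alpha^+$ have kernels $(1-\langle z,w\rangle)^{-s}$ and $|1-\langle z,w\rangle|^{-s}$. The Carleson boxes that define $\calB_t$ are the sets $\{z\in\B:|1-\langle z,\xi\rangle|<\tau\}$, with $\xi\in\partial\B$ and $\tau>0$.

We use the following standard facts; see \cite{Zhu05}. The function $\varrho(\xi,\xi'):=|1-\langle\xi,\xi'\rangle|^{1/2}$ is a metric on $\partial\B$, and a ball of radius $\tau\le1$ has surface measure $\simeq\tau^{2n}$. For $0\le r,r'\le1$,
\begin{equation}\label{eq:ball}
|1-\langle r\xi,r'\xi'\rangle|\simeq(1-r)+(1-r')+\varrho(\xi,\xi')^2 .
\end{equation}
Two points $z,a\in\B$ are at bounded Bergman distance if and only if $1-|z|\simeq1-|a|\simeq|1-\langle z,a\rangle|$. In that case $|1-\langle z,w\rangle|\simeq|1-\langle a,w\rangle|$ for all $w\in\B$.

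By \cite{HK}, there are $0<\gamma<1$ and nested Borel partitions $\calD_j$ of $\partial\B$, $j\ge0$, with $\calD_0=\{\partial\B\}$, such that each $I\in\calD_j$ lies between two $\varrho$-balls with a common center $\xi_I$ and radii $\simeq\gamma^j$. Let $\calD$ be the disjoint union of the $\calD_j$, with inclusion understood as descent in the resulting tree. For $I\in\calD_j$, put $|I|:=\gamma^{2j}$, $z_I:=(1-|I|)\xi_I$, and
$$
Q_I:=\{r\xi:\xi\in I,\ 0<1-r\le|I|\},\qquad W_I:=\{r\xi:\xi\in I,\ \gamma^2|I|<1-r\le|I|\}.
$$
For $I,J\in\calD_j$, write $I\sim J$ if $\dist_\varrho(I,J)\le\gamma^j$. Let $U_I$ and $V_I$ be the Bergman balls with center $z_I$ and radii $r_0$ and $r_0+1$. Here $r_0$ is a fixed, sufficiently large number depending only on $n$ and $\calD$. Define $d$ and $\Delta_b$ by Definition \ref{def:d}.

\begin{thm}
With these definitions, Theorems \ref{thm:main} and \ref{thm:classical} hold on $\B$.
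\end{thm}

\begin{proof}
Sections \ref{s:2} and \ref{s:3} use the domain only through (G1), (G2) and Lemma \ref{lem:kernel}. The root of $\calD$ has no parent, but only parents of proper descendants occur in \eqref{eq:tele}. So it suffices to verify these three statements, with Fourier indices $k\in\Z^{2n}$.

Property (G1) follows from the construction and the doubling of surface measure. By \eqref{eq:ball}, the points of $W_J$, for $J\sim I$ or $J=\widehat I$, are at bounded Bergman distance from $z_I$. Conversely, if $z=r\xi\in V_I$, then $1-r\simeq|I|$ and $\varrho(\xi,\xi_I)^2\lesssim|I|$. This gives (G2) for large $r_0$.

The two cases in the proof of \eqref{eq:sep}, combined with \eqref{eq:ball}, show that $|1-\langle z,w\rangle|\ge c_1\,\ell(z,w)$ for a fixed $c_1>0$. Together with the facts recalled above, this proves Lemma \ref{lem:kernel}(a).

For (b), write $K(z,w)=\Phi(1-\langle z,w\rangle)$, and extend $\Phi$ from the right half plane to a smooth homogeneous function on $\C\setminus\{0\}$. The function $\Phi_R(\zeta):=\chi(\zeta/(2c_1|R|))\Phi(\zeta)$ satisfies \eqref{eq:deriv}, and it agrees with $\Phi$ for $|\zeta|\ge c_1|R|$. Use the coordinates $u=(u_1,u')$ given by
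$$
z=z_R+|R|u_1\xi_R+|R|^{1/2}u',\qquad u_1\in\C,\quad u'\perp\xi_R .
$$
In these coordinates $Q_R$ lies in a fixed cube. For $w\in\B$, the function $\zeta(u):=1-\langle z,w\rangle$ is affine in $u$. The component $w'$ of $w$ orthogonal to $\xi_R$ satisfies $|w'|^2\le2|1-\langle\xi_R,w\rangle|\le2(|R|+|\zeta(0)|)$. Hence
$$
|\nabla\zeta|\lesssim|R|^{1/2}(|R|+|\zeta(0)|)^{1/2}.
$$
It follows that $|R|+|\zeta(u)|\simeq|R|+|\zeta(0)|$ for bounded $u$. By \eqref{eq:deriv}, each derivative of $\Phi_R(\zeta(u))$ is then bounded by a constant times $|\zeta(0)|^{-s}$, which is $\lesssim\ell(R,J)^{-s}$ for $w\in W_J$. Multiplying by a fixed cutoff and expanding in Fourier series gives (b).

For (c), use the same coordinates with $R=J$, and let $D_J$ be the ellipsoid $\{|u|<c_2\}$ for a small fixed $c_2$. On $D_J$ we have $1-|z|\simeq|1-\langle z,z_J\rangle|\simeq|J|$, so $D_J\subset V_J$ for large $r_0$. Also $V(D_J)\simeq|J|^{n+1}$. Define $f_J$ by $f_J\,dV_\alpha=|J|^s\one_{D_J}\,dV/V(D_J)$, and apply the mean value property in $u$.

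For (d), compose with the involutive automorphism of $\B$ that exchanges $0$ and $z_I$. It turns $U_I$ and $V_I$ into fixed concentric Euclidean balls, on which its real Jacobian is $\simeq|I|^{n+1}$. The function $h_1-\overline{h_2}$ remains harmonic, and the interior gradient estimate applies as before.
\end{proof}

\end{document}
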